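# Trim-free electronic circuit realization of the logistic map with exact bifurcation points

Claude

*Autonomous unpublished manuscript*

**Abstract.** An analog circuit is proposed that iterates the logistic map without a multiplier IC, matched components or trimming. It evaluates the parabola along a tangent by charge balancing, so that component errors enter only through the square of a residue. With $N$ stages, each having an unknown nonlinear characteristic accurate to a fraction $\delta$ of full scale, the error per iteration is of order $\delta^{2N}$. Two stages of 1% accuracy give at most $2.1\times10^{-8}$ for control parameters between 3 and 4. A matching lower bound, including the constant, is proved for a broad class of circuits. When a ring of $P$ unmatched memory capacitors is added, all cycles of period dividing $P$, their multipliers and their bifurcation points are reproduced with zero error. The results are proved for a stated circuit model, and the effect of parasitic charges and timing errors is bounded separately. No measurements or simulations are reported.

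**Keywords.** Logistic map; chaos; analog computation; charge balancing; component tolerance.

## 1. Introduction

Chaotic circuits serve as signal sources and as laboratory models of non-linear equations. Their value as models depends on how closely imperfect components can be made to follow the equation. The usual test case is the logistic map (May 1976),

$$x_{k+1}=\lambda x_k(1-x_k),\qquad 0\le x_k\le1,\quad 0<\lambda\le4. \tag{1}$$

McGonigal & Elmasry (1987) iterated (1) electronically to generate noise. Suneel (2006) covered the whole parameter range with two multipliers and located six events of the bifurcation diagram with errors of 0.3% to 1.3%. That circuit has a gain which must be trimmed again whenever the clock frequency changes. Pulse-modulation chips have reached precisions of 6.7 bits (Murakoshi et al 2000) and 7.5 to 7.8 bits (Morie et al 2004). L'Her et al (2016) used one multiplier and obtained a parameter resolution of about $10^{-3}$, with a remaining shift between the experimental and numerical diagrams. Di Marco et al (2024) embedded (1) exactly in a discrete-time memristor model, by prescribing an exactly quadratic characteristic. In these realizations a device or a supplied waveform provides the parabola, and its distortion passes into the map at first order.

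In this paper no component needs to have an accurate characteristic. Accuracy is drawn from charge conservation, constancy of held currents and ratios of clock times, as in a dual-slope voltmeter. Four results are proved.

1. The error on every orbit, chaotic or not, is of order $\delta^{2N}$ per iteration.
2. The circuit passes through every kneading type of the logistic family.
3. With a finite memory, the error in each of the six bifurcation events above is zero.
4. The error $\delta^{2N}$ is the best possible in a class that includes the multiplier circuits.

Several ingredients are known. Time-division and feedback multipliers are classical (Korn & Korn 1964). Products are split into coarse and residual parts in hybrid computers (Skramstad 1959) and in iterative digital multipliers (Babić et al 2011). Successive correction of residues is used in subranging converters, in memristor programming (Song et al 2024) and in analog solvers with a high-precision back end (Mannocci et al 2026). The memory is a form of repetitive control (Hara et al 1988), and its error signal vanishes on a cycle as in the method of Pyragas (1992). The contribution here is the circuit that combines these ideas, and the four guarantees.

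## 2. Tangent Form of the Equation

The standard substitutions

$$z=\lambda\left(x-\tfrac12\right),\qquad c=\frac{\lambda(\lambda-2)}4 \tag{2}$$

turn (1) into

$$z_{k+1}=f(z_k),\qquad f(z)=c-z^2,\qquad |z|\le\lambda/2. \tag{3}$$

The parameter is now additive, and can be supplied as the duration of a pulse.

For every real number $s$,

$$c+s\left(z+\frac s4\right)=f(z)+r^2,\qquad r=z+\frac s2. \tag{4}$$

The left side is the tangent to $f$ of slope $s$, evaluated at $z$. The quantity $r$ will be called the *residue*.

If $s$ is a current and $z+s/4$ is a time, their product is a charge. The same current can be used to generate the time $s/4$, so its value need not be known. The residue is also a charge, and can be observed and reduced by correcting $s$. These observations are the basis of the circuit.

## 3. Circuit Scheme

The scheme is shown in figure 1. It has two integrators with comparators, one reference current sink $I$, and $N$ stages whose output currents can be summed. A sequencer operates the switches.

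```
      +--> stage 1 --+
      |      ...     +--> held current s ---+
      +--> stage N --+                      |
      |       ^                             v
      +--> memory ring                switch network <-- sink I
      |                                 |       |
 integrator A <-------------------------+       +--> integrator B
      |                                                   |
 comparator ------------> sequencer <-------------- comparator
```

Figure 1. Block Diagram

Time is measured in units of a clock interval $T$, current in units of $I$, and charge in units of $IT$.

### 3.1 Circuit Model

The following assumptions are made. Departures from them are treated in § 5.5.

* **(A1)** The charge of an integrator changes by the time integral of the current sent to it. A bridge of switches can reverse its capacitor, so that currents enter with the opposite sign. The output voltage is an unknown, strictly monotone function of the charge.
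* **(A2)** The sink, and a stage whose input is held, deliver constant currents, whichever integrator they feed.
* **(A3)** The switches follow the sequencer, whose programmed intervals have the specified ratios. Each comparator has an unknown fixed threshold and an unknown fixed delay $\tau<1/2$.

An integrator is *read* by discharging it with the sink until its comparator responds. The charge left behind is always the same, namely the threshold charge minus $\tau$. This level is taken as zero, and an integrator at this level is called *empty*.

Reading a charge $q\ge1/2$ takes the time $(q-\tau)+\tau=q$. The threshold, the delay, and the value and nonlinearity of the capacitor therefore have no effect on a read.

### 3.2 Stages

A stage samples the output of A relative to its level when last empty. It amplifies and holds this voltage and converts it to a current.

Fix a working range $R$ and a tolerance $\delta$, and write

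$$\frac\lambda2\le R\le\frac52,\qquad 0<\delta<\frac1{10},\qquad R_i=R\delta^i,\qquad \Delta=R_N<\frac14.$$

Stage $i$ has full scale $R_{i-1}$. When A holds a charge $q$ with $|q|\le R_{i-1}$, its current is

$$s_i=-2\,[\,q+e_i(q)\,],\qquad |e_i(q)|<\delta R_{i-1}. \tag{5}$$

The unknown function $e_i$ collects all gain errors, offsets and distortions of the integrating capacitor, amplifier, sample-and-hold and transconductor. It also includes the deviations of $I$ and $T$ from their nominal values. Thus each stage needs only the accuracy $\delta$ on its own scale, and no accurate interstage gain is assumed.

## 4. Implementation

### 4.1 Switching Sequence

An iteration starts with charge $z$ on A and with B empty. Its steps are listed in table 1, in which $s=s_1+\dots+s_N$.

| Step | Slot length | Action | Result |
|---|---|---|---|
| 1 | $N/2$ | For $i=1,\dots,N$ in turn, stage $i$ samples A and sends $s_i$ into A for time $1/2$ | A holds $r=z+s/2$ |
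| 2 | 2 | With A reversed, apply the sink for time 2 and $s$ for time $1/4$ | A holds $t=2+r-s/4$ |
| 3 | 6 | With B reversed, apply the sink for time $c+3$ and $s$ for time 2 | B holds $c+3-2s$ |
| 4 | 4 | Read A, sending $s$ into B while the read lasts | A is empty; B holds $z'+3$ |
| 5 | 6 | Read B, then steer the sink to A for the rest of the slot | B is empty; A holds $z'-3$ |
| 6 | 3 | With A reversed, apply the sink for time 3 | A holds $z'$ |

Table 1. One iteration, taking $z$ to $z'$

No current is needed in two places at once. Idle intervals may be inserted for settling. The output is the read pulse of step 5, of width $z'+3$. The control parameter is set only through the duration $c+3$ in step 3. The state is never quantized.

### 4.2 Memory Ring

The optional memory has $P$ cells, holding values $w_0,\dots,w_{P-1}$ in $[-\Delta,\Delta]$. At iteration $k$, cell $j=k\bmod P$ is connected to an additional input of the last stage. For that stage, (5) is replaced by

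$$s_N=-2\,[\,q+w_j+\varepsilon_j(q,w_j)\,],\qquad |\varepsilon_j|<\Delta,\qquad \left|\frac{\partial\varepsilon_j}{\partial w}\right|<1, \tag{6}$$

for $|q|\le R_{N-1}$ and $|w|\le\Delta$. After step 4 the cell is updated according to

$$w_j\leftarrow w_j+h_j(r),\qquad h_j(0)=0,\qquad 0<h_j'\le1. \tag{7}$$

The update is made with a coupling capacitor. It is switched from the output level of A after step 1 to the output level of A after step 4, and the displaced charge goes to the cell. If $r=0$, the two levels coincide and no charge moves, whatever the value or linearity of this capacitor.

When the memory is used, the functions $e_i$, $\varepsilon_j$ and $h_j$ are assumed continuously differentiable. They remain unknown and may differ from cell to cell.

## 5. Circuit Performance

### 5.1 Accuracy on All Orbits

**Theorem 1.** *For any components satisfying the assumptions above and any $x_k\in[0,1]$, the circuit gives*

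$$x_{k+1}=\lambda x_k(1-x_k)+\frac{r_k^2}{\lambda}. \tag{8}$$

*Here $|r_k|<\Delta=R\delta^N$ without the memory, and $|r_k|<2\Delta$ with it. The interval $[0,1]$ is invariant whenever the square of this bound is at most $\lambda(4-\lambda)/4$.*

*Proof.* Let $q_0=z$, and let $q_i$ be the charge on A after stage $i$ has acted. By (5),

$$q_i=q_{i-1}+s_i/2=-e_i(q_{i-1}). \tag{9}$$

By induction $|q_i|<R_i$ for $i\ge1$. Every stage therefore stays within its range, and $r=q_N$ satisfies $|r|<\Delta$.

With the memory, $r=-w_j-\varepsilon_j$, so $|r|<2\Delta$. By (7), $h_j(r)=\nu r$ for some $\nu\in(0,1]$. The new content of the cell is $(1-\nu)w_j-\nu\varepsilon_j$, which lies in $[-\Delta,\Delta]$ again.

In both cases $|r|<1/2$. Since $s=2(r-z)$,

$$t=2+z+\frac s4=2+\frac{z+r}2\in\left[\frac12,\frac72\right].$$

The read in step 4 thus fits its slot and lasts exactly $t$. It leaves the charge $c+3+s(t-2)$ on B. By (4),

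$$z'=f(z)+r^2. \tag{10}$$

Steps 5 and 6 act as tabulated whenever $|z'|\le5/2$. This holds for $x_k\in[0,1]$, because then $|f(z)|\le2$. Undoing (2) gives (8). Finally, $0\le x_{k+1}\le\lambda/4+r_k^2/\lambda$, which gives the invariance. ∎

Without the memory, the proof requires neither smoothness nor repeatability of the errors $e_i$. They may drift from one iteration to the next. Table 2 evaluates the bound.

| Stage tolerance | $N=1$ | $N=2$ | $N=3$ |
|---|---|---|---|
| 5% | $5.3\times10^{-3}$ | $1.4\times10^{-5}$ | $3.3\times10^{-8}$ |
| 1% | $2.1\times10^{-4}$ | $2.1\times10^{-8}$ | $2.1\times10^{-12}$ |

Table 2. Bound on the error in $x$ per iteration, for $R=5/2$ and $\lambda\ge3$. With the memory, the entries are multiplied by 4.

### 5.2 Range of Dynamics

A small error per iteration does not by itself show that narrow periodic windows survive. Their survival is expressed through the *kneading sequence* of a unimodal map, which records whether each iterate of the turning point lies to its left, to its right or on it.

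The intermediate value theorem of kneading theory will be used (Collet & Eckmann 1980, Milnor & Thurston 1988). It states that a one-parameter family of $C^1$ unimodal maps, continuous in the $C^1$ topology, takes every admissible kneading sequence between those at its two ends. The least sequence belongs to a map that sends the turning point to its left. The greatest belongs to a map that sends both monotone branches onto the whole interval.

**Theorem 2.** *Let $R=5/2$ and let the memory be absent. Suppose that each $e_i$ is $C^2$, with $|e_i'|\le1/2$ and $|e_i''|\le1/(4R_i)$. As $c$ runs through a subinterval of $[-\Delta,9/4]$, the circuit realizes a family of strictly concave unimodal maps having every kneading sequence of the logistic family.*

*Proof.* The circuit map is $F_c=c+\varphi$, where $\varphi(z)=r(z)^2-z^2$ does not depend on $c$. Differentiating (9) gives $|q_i'|\le2^{-i}$ and

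$$R_i|q_i''|\le4^{-i}+\frac\delta2R_{i-1}|q_{i-1}''|.$$

Hence $R_i|q_i''|\le i\,4^{-i}$, and

$$|(r^2)''|\le2(N+1)4^{-N}\le1.$$

Thus $\varphi''\le-1$. The maximum point $z^*$ satisfies $\varphi(z^*)\ge\varphi(0)\ge0$, so $|z^*|<\Delta$.

Let $-\Delta\le c\le9/4$. The concave function $F_c(z)-z$ is negative at $-5/2$ and positive at $-1/2$. It has one simple zero $\alpha$ between these points. Since $\alpha^2+\alpha=c+r(\alpha)^2<37/16$, it follows that $|\alpha|<2.15$. Therefore

$$\varphi(2.2)<\tfrac1{16}-2.2^2<-2.15^2<\varphi(\alpha).$$

There is then a unique $\beta\in(z^*,2.2)$ with $\varphi(\beta)=\varphi(\alpha)$. Both $\alpha$ and $\beta$ vary continuously with $c$. The map $F_c$ sends $[\alpha,\beta]$ into itself as long as $F_c(z^*)\le\beta$, and the derivation of (10) is then valid on this interval.

At $c=-\Delta$,

$$F_c(z^*)-z^*<-\Delta+\Delta^2-(z^*)^2-z^*\le0.$$

At $c=9/4$, on the other hand, $F_c(z^*)\ge9/4>\beta$. Let $c_1$ be the first parameter at which $F_c(z^*)=\beta$. On $[-\Delta,c_1]$, after affine rescaling to a fixed interval, the family runs from the least kneading sequence to the greatest. The intermediate value theorem completes the proof. ∎

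In particular, the circuit has superstable cycles of every type found in the logistic family, including the whole period-doubling sequence. It also attains every topological entropy from $0$ to $\log2$.

### 5.3 Exact Cycles and Bifurcation Points

With the memory connected, write the residue as $r=E_j(z,w_j)$. By (6),

$$-2<\frac{\partial E_j}{\partial w}<0,\qquad E_j(z,-\Delta)>0>E_j(z,\Delta).$$

So for each $z$ there is exactly one cell content that makes the residue zero. By compactness there are constants $L\ge1$ and $\theta<1$ such that, for all $j$, $|z|\le R$ and $|w|\le\Delta$,

$$\left|\frac{\partial E_j}{\partial z}\right|\le L,\qquad \left|1+h_j'(E_j)\frac{\partial E_j}{\partial w}\right|\le\theta. \tag{11}$$

**Theorem 3.** *Let $0<\lambda<4$, and let $\zeta_k$ be a sequence in $[-\lambda/2,\lambda/2]$ whose period divides $P$. For any $N\ge1$ and any admissible components, the following hold.*

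*(a) The circuit has a solution with $z_k-\zeta_k\to0$ if and only if $\zeta_k$ is an exact orbit of $f$. In that case there is a unique $P$-periodic solution with $z_k=\zeta_k$.*

*(b) The multipliers of this solution over $P$ iterations are $(f^P)'(\zeta_0)$ and $P$ numbers in $(-1,1)$. The solution is therefore asymptotically stable if the logistic cycle has a multiplier of modulus less than 1, and unstable if the modulus exceeds 1.*

*(c) Suppose that the modulus is less than 1 and that $f^k(z_0)-\zeta_k\to0$. There is a $\Delta_0>0$, depending only on $\lambda,z_0,P,L$ and $\theta$, such that for $\Delta\le\Delta_0$ the circuit started at $z_0$ converges geometrically to the exact cycle, whatever the initial contents of the memory.*

*Proof.* Define $w_j^*$ by $E_j(\zeta_j,w_j^*)=0$. Put $u_k=|z_k-\zeta_k|$, and let $v_k=|w_j-w_j^*|$ for the active cell at the start of iteration $k$. By (7), (11) and the mean value theorem,

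$$|r_k|\le Lu_k+2v_k,\qquad v_{k+P}\le\theta v_k+Lu_k. \tag{12}$$

(a) If $u_k\to0$, the second inequality gives $\limsup v_k\le\theta\limsup v_k$. As $v_k$ is bounded, $v_k\to0$, and so $r_k\to0$. Passing to the limit in (10) gives $\zeta_{k+1}=f(\zeta_k)$.

Conversely, let $\zeta_k$ be an orbit of $f$. Starting from $z_0=\zeta_0$ and $w_j=w_j^*$ makes every residue zero and leaves every cell unchanged. For uniqueness, each cell is updated once in $P$ iterations, so a $P$-periodic solution has $h_j(r_j)=0$. Thus $r_j=0$ and $w_j=w_j^*$.

(b) The term $r^2$ in (10) has zero differential where $r=0$. The variational equations along the cycle are therefore

$$dz_{k+1}=f'(\zeta_k)\,dz_k,$$

$$dw_j\leftarrow\left(1+h_j'(0)\frac{\partial E_j}{\partial w}\right)dw_j+h_j'(0)\frac{\partial E_j}{\partial z}\,dz_j.$$

The Jacobian over $P$ iterations is triangular in the variables $(z,w_0,\dots,w_{P-1})$. Its first diagonal entry is $(f^P)'(\zeta_0)$. The others have modulus at most $\theta$.

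(c) Choose $P$-periodic numbers $m_k>|f'(\zeta_k)|$ whose geometric mean $\gamma$ is less than 1. Define periodic weights by $a_{k+1}=\gamma a_k/m_k$. Scale them so that their minimum is 1, and call their maximum $\bar a$. Choose $\sigma>0$ such that $|f'|\le m_k$ within distance $\sigma$ of $\zeta_k$.

Put $U_k=a_ku_k$. If $U_k\le\sigma$, then (10), (12) and $|r_k|<2\Delta$ give

$$U_{k+1}\le\gamma U_k+2\bar a\Delta\,(LU_k+2v_k). \tag{13}$$

Choose $\kappa\in(\gamma,1)$ with $\kappa^P>\theta$, and put $K=L/(\kappa^P-\theta)$. Choose $n$ such that $\bar a\,|f^n(z_0)-\zeta_n|\le\sigma/2$. Let $\Delta$ be small enough that

$$16\Delta^2\le\lambda(4-\lambda),\qquad \bar a\,4^{n+1}\Delta^2\le\frac\sigma2,$$

$$2\Delta\le K\sigma\kappa^P,\qquad \gamma+2\bar a\Delta(L+2K)\le\kappa.$$

The first condition keeps the orbit in $[-\lambda/2,\lambda/2]$, where $|f'|\le4$. Hence $|z_n-f^n(z_0)|\le4^{n+1}\Delta^2$, and the second condition gives $U_n\le\sigma$.

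Write $b_k=\sigma\kappa^{k-n}$. Since $v_k\le2\Delta$, the third condition gives $v_k\le Kb_k$ for $n\le k<n+P$. If $U_k\le b_k$ and $v_k\le Kb_k$ at some $k\ge n$, then (12), (13) and the fourth condition give

$$U_{k+1}\le b_{k+1},\qquad v_{k+P}\le(\theta K+L)b_k=Kb_{k+P}.$$

By induction, both bounds hold for all $k\ge n$. ∎

Parts (a) and (b) hold at the full component tolerance, even with a single stage. Part (c) shows that, for small enough $\Delta$, the memory needs no initial calibration. Its condition on $z_0$ holds for almost every starting point, with a suitable phase of the cycle, because an attracting cycle of (1) attracts almost all of $[0,1]$ (Guckenheimer 1979).

By (a) and (b), the branches of cycles with period dividing $P$ are the same for the circuit as for (1), and they change stability at the same parameters. A window of period $p$ therefore opens at the exact value of $\lambda$ if $p$ divides $P$. A cycle of period $p$ doubles at the exact value, into the exact cycle, if $2p$ divides $P$.

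Table 3 applies this to the events measured by Suneel (2006). Eight cells with a selectable ring length cover all of them. So does a fixed ring with $P=120$.

| Event | Measured $\lambda$ and reported error (Suneel 2006) | $P$ | $\lambda$ in the present model | Error |
|---|---|---|---|---|
| First doubling | 2.96 (1.3%) | 8 | $3$ | 0 |
| Second doubling | 3.41 (0.9%) | 8 | $1+\sqrt6$ | 0 |
| Third doubling | 3.51 (0.9%) | 8 | $\approx3.5441$ | 0 |
| Period-6 window | 3.60 (0.8%) | 6 | $\approx3.6266$ | 0 |
| Period-5 window | 3.73 (0.3%) | 5 | $\approx3.7382$ | 0 |
| Period-3 window | 3.82 (1.0%) | 6 | $1+\sqrt8$ | 0 |

Table 3. Key events of the bifurcation diagram. The fourth column lists the known values for (1), with windows given by their opening points. The errors reported in 2006 for the windows refer to points inside them.

### 5.4 Optimality

To compare different designs, call a *block* any device with inputs $u\in[-1,1]^n$ and output $g(u)+e(u)$. The nominal characteristic $g$ is known and has Lipschitz constant at most 1 in the maximum norm. The error $e$ is a fixed, unknown, smooth function with $|e|<\delta$. Amplifiers, multipliers and function generators are blocks after their outputs and tolerances are suitably scaled.

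A *scheme* processes $z\in[-R,R]$ through a bounded number of actions of two kinds:

* It may use a block with input $a+bz$, where $a$ and $b$ are vectors, and retain the result. The input must be within range for all $z$ and all admissible errors.
* It may decide the sign of a scalar $a+bz$.

It ends with an output of the form $a+bz$. Each action and all coefficients may depend in any way on earlier results. Thus linear operations, and all computations on retained results, are granted free of error. Uses with $b=0$, such as calibration measurements, are not counted.

**Theorem 4.** *A scheme with at most $N$ counted uses of blocks and at most $M$ decisions has a worst-case error in $f(z)$ of at least*

$$\tfrac12R^2\,\delta^{2N}\,4^{-M}. \tag{14}$$

*For $R=\lambda/2$ and $M=0$, the circuit without memory attains this bound when $c$ is lowered by $\Delta^2/2$. The least possible worst-case error in $x$ is then exactly $\lambda\delta^{2N}/8$.*

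*Proof.* Results are supplied to the scheme one at a time, and an open interval $X$ is maintained. All but finitely many $z\in X$ will be consistent with the results so far, for suitable admissible error functions. Initially $X=(-R,R)$. Let $m$ be its current midpoint and $\ell$ its half-length.

At a decision, keep an open half of $X$ on which the sign is constant.

At a use of a block, repeat the earlier result if that block has already received the same pair $(a,b)$. Otherwise supply $g(a+bm)$. The range condition implies $\|b\|_\infty\ell\le1$. If $b\ne0$, replace $X$ by $(m-\delta\ell,m+\delta\ell)$. On the resulting interval the required error satisfies

$$|g(a+bm)-g(a+bz)|<\delta.$$

Two different affine inputs coincide for at most one $z$. Apart from finitely many $z$, the errors of each block are therefore prescribed at distinct points. They can be interpolated by a smooth function of modulus less than $\delta$, so consistency is preserved.

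At the end, $\ell\ge R\delta^N2^{-M}$, and the output is a single affine function of $z$. Its difference $D$ from $f$ satisfies

$$D(m-\ell)-2D(m)+D(m+\ell)=2\ell^2.$$

Hence $\sup_X|D|\ge\ell^2/2$. Removing finitely many points does not change this supremum, which proves (14).

The circuit of § 4.1 is a scheme with $g(u)=u$, block inputs $q_{i-1}/R_{i-1}$ and output $c+s^2/4+sz$. Its comparators only convert charges to times, so $M=0$. Its error lies in $[0,\Delta^2)$, and lowering $c$ by $\Delta^2/2$ reduces the modulus to at most $\Delta^2/2$. Division by $\lambda$ gives the error in $x$. ∎

For $N=0$, the factor $4^{-M}$ is the known rate for piecewise linear squaring (Yarotsky 2017). A binary decision thus gains at most a factor of 4 in (14), whereas an analog stage of 1% accuracy gains $10^4$.

### 5.5 Parasitic Errors

Charge injection, stray capacitance, leakage, droop, finite output resistance, noise and timing errors violate (A1)–(A3). Their total effect in one iteration can be described by three deviations $d_1,d_2,d_3$, defined by

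$$r=z+\frac s2+d_1,\qquad t=2+r-\frac s4+d_2,\qquad z'=c+s(t-2)+d_3.$$

The deviations may depend on the signal and on time. Eliminating $s$ and $t$ gives the identity

$$z'=c-(z+d_1+d_2)^2+(r+d_2)^2+d_3.$$

Suppose that each deviation has modulus at most $\eta$, and put $\hat z_k=z_k+d_{1,k}+d_{2,k}$. Then

$$|\hat z_k-z_k|\le2\eta,\qquad |\hat z_{k+1}-f(\hat z_k)|\le(|r_k|+\eta)^2+3\eta. \tag{15}$$

The bounds on $r_k$ remain valid if the parasitic charges of step 1 are included in the stage tolerances. Thus the large gains of the later stages do not amplify the parasitic errors. To reach the floor set by $\eta$, it suffices to reduce the residue to about $\sqrt\eta$. An offset in the memory update also acts at second order. If $h_j$ vanishes at $o_j$ instead of 0, a $P$-periodic solution has $r_j=o_j$, and the error in (10) is $o_j^2$.

The zeros in table 3 therefore mean that static component errors are removed completely. A physical circuit will still be limited by (15). For scale, with $I=1$ mA and $T=100\ \mu$s, a deviation of $10^{-5}$ corresponds to 1 pC or 1 ns. An iteration takes $(21+N/2)T$ plus settling time, so this example is slower than the 6.5 kHz circuit of Suneel (2006).

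## 6. Potential Applications

### 6.1 Laboratory Reference

With $P=2^m$, the first $m$ period doublings occur at their exact parameters. The circuit can thus serve as a reference for methods that locate bifurcations or estimate Feigenbaum ratios from measured data.

### 6.2 Arrays of Maps

Experiments on coupled maps require nearly identical units. Two memoryless circuits with a common timing generator have maps differing by less than $\Delta^2/\lambda$ in $x$, although none of their components are matched.

### 6.3 Chaotic Pulse Generation

The output is already pulse-width modulated, which suits ranging and spread-spectrum systems. Since the state is continuous, the circuit is free of the forced periodicity of a finite-state generator.

## 7. Conclusion

A charge-balancing realization of the logistic map has been designed and analyzed. The first-order dependence of earlier circuits on device accuracy is replaced by an error of order $\delta^{2N}$, which is optimal in the class considered. The circuit retains every kneading type of the logistic family. With a finite memory, cycles of any chosen period and their bifurcation points become independent of the static component errors. These conclusions are theorems about the model of § 3 and § 4. The parasitic level $\eta$ attainable in hardware remains to be measured.

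**List of Symbols**

| Symbol | Description |
|---|---|
| $x,\ \lambda$ | State and control parameter of the logistic map |
| $z,\ c$ | Transformed state and parameter |
| $I,\ T$ | Reference current and clock interval |
| $s,\ r$ | Total held current and residue |
| $N,\ \delta$ | Number of stages and their relative tolerance |
| $R,\ R_i,\ \Delta$ | Working range, $R\delta^i$ and $R\delta^N$ |
| $e_i,\ \varepsilon_j$ | Unknown stage errors |
| $P,\ w_j,\ h_j$ | Ring length, cell contents and update characteristics |
| $\eta$ | Bound on parasitic deviations |

**References**

Babić Z, Avramović A, Bulić P 2011 An iterative logarithmic multiplier. *Microprocess. Microsyst.* 35: 23–33

Collet P, Eckmann J-P 1980 *Iterated maps on the interval as dynamical systems* (Boston: Birkhäuser)

Di Marco M, Forti M, Pancioni L, Innocenti G, Tesi A 2024 Embedding classic chaotic maps in simple discrete-time memristor circuits. arXiv:2408.16352

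Guckenheimer J 1979 Sensitive dependence to initial conditions for one dimensional maps. *Commun. Math. Phys.* 70: 133–160

Hara S, Yamamoto Y, Omata T, Nakano M 1988 Repetitive control system: A new type servo system for periodic exogenous signals. *IEEE Trans. Autom. Control* 33: 659–668

Korn G A, Korn T M 1964 *Electronic analog and hybrid computers* (New York: McGraw-Hill)

L'Her A, Amil P, Rubido N, Marti A C, Cabeza C 2016 Electronically-implemented coupled logistic maps. *Eur. Phys. J. B* 89: 81; arXiv:1512.08947

Mannocci P, Pedretti G, Larelli G, Böhm F, Van Vaerenbergh T 2026 Continuous-time nonlinear closed-loop in-memory computing for high-accuracy massive MIMO detection. arXiv:2607.02842

May R M 1976 Simple mathematical models with very complicated dynamics. *Nature* 261: 459–467

McGonigal G, Elmasry M 1987 Generation of noise by electronic iteration of the logistic map. *IEEE Trans. Circuits Syst.* 34: 981–983

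Milnor J, Thurston W 1988 On iterated maps of the interval. *Lecture Notes in Math.* 1342: 465–563

Morie T, Murakoshi K, Nagata M, Iwata A 2004 Pulse modulation techniques for nonlinear dynamical systems and a CMOS chaos circuit with arbitrary 1-D maps. *IEICE Trans. Electron.* E87-C: 1856

Murakoshi K, Morie T, Nagata M, Iwata A 2000 An arbitrary chaos generator core circuit using PWM/PPM signals. *Proc. ASP-DAC*

Pyragas K 1992 Continuous control of chaos by self-controlling feedback. *Phys. Lett. A* 170: 421–428

Skramstad H K 1959 A combined analog-digital differential analyzer. *Proc. Eastern Joint Computer Conf.*

Song W et al 2024 Programming memristor arrays with arbitrarily high precision for analog computing. *Science* 383: 903–910

Suneel M 2006 Electronic circuit realization of the logistic map. *Sādhanā* 31: 69–78; arXiv:nlin/0603025

Yarotsky D 2017 Error bounds for approximations with deep ReLU networks. *Neural Netw.* 94: 103–114
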